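\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cO{\mathcal O}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\gg{\mathfrak g}
\def\aut{\operatorname{Aut}}
\def\gal{\operatorname{Gal}}
\title{\bf A classification of large $p$-groups of automorphisms of curves with positive $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a curve of genus $\gg\ge2$ and positive $p$-rank over an algebraically closed field $\K$ of characteristic $p$, and let $S$ be a $p$-subgroup of $\aut(\cX)$. We classify up to isomorphism all pairs $(\cX,S)$ with $|S|>\frac p{p-1}(\gg-1)$. They are parametrized by a finite additive subgroup $V$ of $\K$ and a normal subgroup of the free product $V*\F_p$. For $p=2$ this completes a classification begun by Giulietti and Korchm\'aros. We also determine the structure of $\aut(\cX)$. The constant is optimal: the ratios $|S|/(\gg-1)$ are discrete above $\frac p{p-1}$, where all curves are ordinary, while the ratios of non-ordinary curves are dense below it.
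\end{abstract}

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of characteristic $p>0$. Curves are projective, non-singular and irreducible over $\K$, and group actions on curves are faithful. Unless stated otherwise, $\cX$ is a curve of genus $\gg\ge2$ and $p$-rank $\gamma$, and $S$ is a non-trivial $p$-subgroup of $\aut(\cX)$. The curve is \emph{ordinary} if $\gamma=\gg$.

When $\gamma=0$, the group $S$ fixes a point and its order may be quadratic in $\gg$; see \cite{St,LM,MR}. When $\gamma>0$, Nakajima \cite{Na} proved that $|S|\le4(\gg-1)$ for $p=2$ and $|S|\le\frac p{p-2}(\gg-1)$ for $p>2$.

For $p=2$, Giulietti and Korchm\'aros \cite{GK1} studied the pairs such that
\begin{itemize}
\item[(I)] $|S|\ge8$ and $|S|>2(\gg-1)$,
\item[(II)] $S$ has no fixed point on $\cX$.
\end{itemize}
They call a central involution inductive if (I) and (II) pass to the quotient by it. When some central involution is not inductive, they prove that $\cX$ is ordinary, that $|S|$ is $4(\gg-1)$ or $2\gg+2$, and they describe $S$. The remaining case is left undescribed. Tafazolian \cite{Ta} recently classified the curves in one of their non-inductive cases, called (ib). For $p>2$, it is shown in \cite{GK2} that $\gamma>0$ and $|S|>\frac{p^2}{p^2-p-1}(\gg-1)$ force equality in Nakajima's bound.

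Our first result makes no assumption on involutions and includes the converse.

\begin{theorem}\label{two}
Let $p=2$. A finite $2$-group $S$ acts on a curve of genus $\gg\ge2$ so that {\rm(I)} and {\rm(II)} hold if and only if $S$ is generated by an elementary abelian subgroup $E$ with $|E|\ge4$ and an involution outside $E$, and
$$\gg-1=\frac{|S|}2-\frac{|S|}{|E|}.$$
All such curves are ordinary. The pairs $(\gg,|S|)$ that occur are exactly $(2^a-2^b+1,\,2^{a+1})$ with $a>b\ge1$.
\end{theorem}

This follows from a classification of the curves themselves, in every characteristic, under the hypothesis
\begin{itemize}
\item[(H)] $\gamma>0$ and $|S|>\frac p{p-1}(\gg-1)$.
\end{itemize}
For a finite additive subgroup $V$ of $\K$, put $\Phi_V(u)=\prod_{v\in V}(u-v)$, and let $\Gamma_V=V*\F_p$ be the free product of the two additive groups. A pair $(V,N)$ is \emph{admissible} if $q=|V|\ge3$ and $N$ is a normal subgroup of $\Gamma_V$ of $p$-power index meeting both factors trivially. Let $T_V\le\aut(\Gamma_V)$ consist of the maps acting as $\lambda$ on $V$ and as $\lambda^{-1}$ on $\F_p$, for $\lambda\in\F_p^*$, together with, if $q=p$, the $p-1$ involutions interchanging the factors. For $p=2$ this group is trivial.

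\begin{theorem}\label{main}
To each admissible pair $(V,N)$ one can attach an ordinary curve $\cX_{V,N}$ with an action of $S=\Gamma_V/N$ so that the following hold.
\begin{itemize}
\item[\rm(i)] The quotient by $S$ is the $x$-line. The only branch points are $\infty$ and $0$, with local extensions $\Phi_V(u)=x$ and $y^p-y=1/x$. The images of $V$ and $\F_p$ are stabilizers of points over them, and
\begin{equation}\label{genus}
\gg-1=|S|\Big(1-\frac1p-\frac1q\Big).
\end{equation}
\item[\rm(ii)] A pair $(\cX,S)$ satisfies {\rm(H)} if and only if it is isomorphic to some $(\cX_{V,N},\Gamma_V/N)$. Then $S$ is a Sylow subgroup of $\aut(\cX)$.
\item[\rm(iii)] The curves $\cX_{V,N}$ and $\cX_{V',N'}$ are isomorphic if and only if $V=V'$ and $N,N'$ lie in the same $T_V$-orbit.
\end{itemize}
\end{theorem}

The range treated in \cite{GK2} is the case $q=p$, and $\aut(\cX)$ is described there in that case. The next theorem covers all other $q$.

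\begin{theorem}\label{full}
Assume {\rm(H)} and $q>p$. Let $G=\aut(\cX)$, and let $O$ be its largest normal $p$-subgroup. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $O=S$, and $G/S$ is cyclic of order dividing $p-1$.
\item[\rm(b)] $p=2$, and $G/O$ is dihedral of order $2n$, where $n>1$ divides $q-1$.
\item[\rm(c)] $q=p^2$, and $G/O$ is $PSL(2,p)$ or $PGL(2,p)$.
\item[\rm(d)] $q=4$, $G/O\cong PSL(2,7)$, and $\cX\to\cX/O$ is an unramified cover of the Klein quartic.
\end{itemize}
In the first three cases $\cX/O$ is rational. For every $q>p$, the largest index $[G:S]$ allowed by this list is attained in infinitely many genera.
\end{theorem}

The last example in \cite{GK1} shows that new groups appear when (I) is relaxed. To describe them, call $(I,h)$ a \emph{local pair} if $I$ is a non-trivial $p$-group acting with rational quotient on a curve of genus $h\ge0$ and $p$-rank zero.

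\begin{theorem}\label{range}
Let $S$ be a finite $p$-group, let $2\le\gg\le|S|$, and put $\chi=(\gg-1)/|S|$. Then $S$ acts on a curve of genus $\gg$ and positive $p$-rank if and only if, for some elementary abelian subgroup $E\ne1$, one of the following holds.
\begin{itemize}
\item[\rm(A)] $S=\langle E,s\rangle$ for some $s\in S$, and $\chi=1-1/|E|$.
\item[\rm(B)] $p=2$, $S=\langle E,w_1,w_2\rangle$ with involutions $w_1,w_2$, and $\chi=1-1/|E|$.
\item[\rm(C)] $S=\langle E,I\rangle$ for a local pair $(I,h)$, and $\chi=1-1/|E|+(h-1)/|I|$.
\end{itemize}
In particular, the groups occurring with $|S|=\frac p{p-1}(\gg-1)$ are those generated by an element of order $p$ and one further element and, for $p=2$, also those generated by three involutions, by two four-groups, or by an involution and a quaternion group of order $8$.
\end{theorem}

The final result shows that the constant in (H) is optimal, and gives the exact form of Nakajima's bound for each $p$-rank.

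\begin{theorem}\label{spec}
{\rm(i)} The closure of the set of ratios $|S|/(\gg-1)$ with $\gamma>0$ is
$$\Big[0,\frac p{p-1}\Big]\ \cup\ \Big\{\frac{pq}{pq-p-q}\ :\ q\ge3\text{ a power of }p\Big\}.$$
The ratios with $\cX$ non-ordinary and $S$ fixing no point are dense in the interval.

{\rm(ii)} Let $\gamma\ge2$ and $s\ge1$, and write $\gamma-1=ap^s-b$ with $0\le b<p^s$. Some curve of $p$-rank $\gamma$ has an automorphism group of order $p^s$ if and only if the base $p$ digits of $b$ have sum at most $a+1$. The curve can then be taken ordinary.
\end{theorem}

The count of short orbits in Section \ref{class} follows \cite{Na,GK1}. Existence rests on Harbater's local-to-global principle for $p$-covers \cite{Ha}; see also \cite{Ka} and, for unramified covers, \cite{Sh}. Proposition \ref{free} is a group-theoretic form of that principle, proved here for completeness. Free products of elementary abelian groups play a similar role for Mumford curves \cite{CKK}.

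We do not classify local pairs. Thus, for $|S|<\frac p{p-1}(\gg-1)$, Theorem \ref{range} is a reduction to the zero $p$-rank problem studied in \cite{LM,MR}. Proposition \ref{general} gives the same reduction with no hypothesis on $|S|$.

\section{Background and preliminary results}
For a finite group $G$ acting on a curve $\cX$ of any genus, let $G_P^{(i)}$ be the ramification groups at $P$, and put $d_P=\sum_{i\ge0}(|G_P^{(i)}|-1)$. If $\cX/G$ has genus $\bar\gg$ and $p$-rank $\bar\gamma$, the Hurwitz formula is
\begin{equation}\label{hur}
2\gg-2=|G|(2\bar\gg-2)+\sum_{P\in\cX}d_P .
\end{equation}
An orbit is \emph{short} if it has fewer than $|G|$ points, and \emph{long} otherwise. If $G$ is a $p$-group with short orbits of sizes $\ell_1,\dots,\ell_k$, the Deuring--Shafarevich formula \cite[Theorem 11.62]{HKT} is
\begin{equation}\label{ds}
\gamma-1=|G|(\bar\gamma-1)+\sum_{i=1}^k(|G|-\ell_i).
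\end{equation}
For $G\ne1$, it shows that $\gamma=0$ if and only if $\bar\gamma=0$ and $k=1$, and that then $\ell_1=1$.

\begin{proposition}[{\cite[Chapter IV, \S2]{Se1}}]\label{ram}
We have $G_P=G_P^{(1)}\rtimes C$, where $G_P^{(1)}$ is a $p$-group and $C$ is cyclic of order prime to $p$. If $G_P^{(1)}\ne1=G_P^{(2)}$, then $G_P^{(1)}$ is elementary abelian and $C$ acts freely by conjugation on its non-trivial elements. In particular $|C|$ then divides $|G_P^{(1)}|-1$.
\end{proposition}

\begin{proposition}\label{simple}
The order of a non-abelian finite simple group has at least three prime divisors (Burnside). If it has exactly three, they are $2$, $3$ and one of $5,7,13,17$ {\rm\cite{Th}}. If the order is $21\cdot2^s$, the group is $PSL(2,7)$ {\rm\cite{BT}}.
\end{proposition}

We use the following facts on pro-$p$ groups; see \cite[Chapter I, \S4]{Se2} and \cite{RZ}. Write $H^j(\Pi)=H^j(\Pi,\F_p)$. A pro-$p$ group $\Pi$ is free if $H^2(\Pi)=0$, and every epimorphism of pro-$p$ groups onto a free one splits. A homomorphism of pro-$p$ groups is surjective if it induces an injection on $H^1$. The Schur--Zassenhaus theorem holds for profinite groups.

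\begin{lemma}\label{orders}
Let $\Gamma$ be a free product of finitely many, and at least two, non-trivial groups, each infinite cyclic or elementary abelian of order dividing $p^s$. Then $\Gamma$ has a normal subgroup of index $p^s$ meeting every finite factor trivially.
\end{lemma}
\begin{proof}
Map $\Gamma$ onto a largest finite factor, injectively on each finite factor; if there is none, use the trivial map. The kernel $N_0$ has index dividing $p^s$. By the Kurosh theorem it is free, of finite positive rank. The groups $N_{i+1}=N_i^p[N_i,N_i]$ are therefore normal in $\Gamma$, of unbounded $p$-power index. For large $i$, a chief series of $\Gamma/N_i$ through $N_0/N_i$ provides the required subgroup.
\end{proof}

\section{Curves with prescribed ramification}
Let $\cY$ be a curve of genus $\bar\gg\ge0$ and $p$-rank $\bar\gamma$, with function field $F$. Let $F_1,\dots,F_k$ be the completions of $F$ at distinct points $P_1,\dots,P_k$. Fix finite Galois $p$-extensions $L_i|F_i$ with groups $I_i$. Let $M$ be the compositum of all finite Galois $p$-extensions of $F$ that are unramified outside the $P_i$ and whose completion at each $P_i$ embeds in $L_i$ over $F_i$.

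\begin{proposition}\label{free}
Choose any place of $M$ over each $P_i$. Then $\gal(M|F)$ is isomorphic to the pro-$p$ completion of
$$\Gamma=I_1*\dots*I_k*\underbrace{\mathbb Z*\dots*\mathbb Z}_{\bar\gamma},$$
in such a way that $I_i$ is the stabilizer of the $i$-th chosen place. Hence the finite Galois $p$-extensions of $F$ with completions $L_i$ and no further ramification correspond bijectively to the normal subgroups of $\Gamma$ of $p$-power index that meet every $I_i$ trivially.
\end{proposition}
\begin{proof}
Adding a point with $L_i=F_i$ if necessary, assume $k\ge1$. Let $R$ be the ring of functions regular outside the $P_i$, and let $\wp(z)=z^p-z$. Let $\tilde F$ be the maximal pro-$p$ extension of $F$ unramified outside the $P_i$, let $\Pi=\gal(\tilde F|F)$, and let $\tilde R$ be the integral closure of $R$ in $\tilde F$.

The map $\wp:\tilde R\to\tilde R$ is surjective with kernel $\F_p$. Each finite Galois layer of $\tilde R|R$ is \'etale, and so has an element of trace $1$. Thus $H^j(\Pi,\tilde R)=0$ for $j\ge1$. It follows that $H^1(\Pi)=R/\wp R$ and $H^2(\Pi)=0$, so $\Pi$ is free.

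Let $D_i$ be the Galois group of the maximal pro-$p$ extension of $F_i$, so that $H^1(D_i)=F_i/\wp F_i$. Extending the chosen places to $\tilde F$ gives maps $D_i\to\Pi$ onto their stabilizers. If $\cO_i$ is the valuation ring of $F_i$, the sequence
$$0\to R/\K\to\bigoplus_iF_i/\cO_i\to H^1(\cY,\cO_\cY)\to0$$
is exact and compatible with $\wp$. On the middle term $\wp$ is injective. On the last term it is surjective, with kernel $\F_p^{\bar\gamma}$. As $\wp\K=\K$ and $\wp\cO_i=\cO_i$, the snake lemma gives
$$0\to\F_p^{\bar\gamma}\to H^1(\Pi)\to\bigoplus_iH^1(D_i)\to0 .$$
Choose $\bar\gamma$ elements of $\Pi$ dual to a basis of this kernel. Together with the maps $D_i\to\Pi$, they define a homomorphism to $\Pi$ from the free pro-$p$ product of the $D_i$ and $\bar\gamma$ copies of $\mathbb Z_p$. It is bijective on $H^1$, so it is surjective and has a section. The section is also bijective on $H^1$, hence surjective. So the homomorphism is an isomorphism.

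Finally, $M$ is the fixed field of the closed normal subgroup generated by the kernels of the maps $D_i\to I_i$. This gives the first claim, and the second follows by Galois theory.
\end{proof}

Take $F=\K(x)$ and the single point $\infty$. The proposition says that a non-trivial finite Galois $p$-extension $L$ of $\K((1/x))$, with group $I$, is the completion of a unique Galois $p$-cover of the line unramified outside $\infty$, and that this cover has group $I$. It is the Harbater--Katz--Gabber cover of $L$. Denote its genus by $h(L)$. If $d$ is the different exponent of $L$, then (\ref{hur}) gives
\begin{equation}\label{h}
2h(L)=d-2(|I|-1)=\sum_{j\ge2}(|I^{(j)}|-1).
\end{equation}
By (\ref{ds}), the local pairs are exactly the pairs $(I,h(L))$.

\begin{proposition}\label{general}
A finite $p$-group $S$ acts on a curve of genus $\gg\ge0$ and $p$-rank $\gamma$ with quotient $\cY$ if and only if there are local pairs $(I_i,h_i)$, $1\le i\le k$, with $I_i\le S$, such that $S$ is generated by the $I_i$ and $\bar\gamma$ further elements, and, with $q_i=|I_i|$,
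\begin{equation}\label{both}
\frac{\gg-1}{|S|}=\bar\gg-1+\sum_{i=1}^k\Big(1+\frac{h_i-1}{q_i}\Big),\qquad
\frac{\gamma-1}{|S|}=\bar\gamma-1+\sum_{i=1}^k\Big(1-\frac1{q_i}\Big).
\end{equation}
Here the $I_i$ are point stabilizers, one for each short orbit, and $h_i=h(L_i)$ for the corresponding local extensions.
\end{proposition}
\begin{proof}
The generation condition says that $S$ is a quotient of $\Gamma$ into which each $I_i$ injects. Apply Proposition \ref{free}. Equations (\ref{both}) follow from (\ref{hur}), (\ref{ds}) and (\ref{h}).
\end{proof}

Subtracting the equations (\ref{both}) recovers a result of Nakajima \cite{Na}.

\begin{lemma}\label{ord}
The curve $\cX$ is ordinary if and only if $\cX/S$ is ordinary and all $h_i$ vanish, that is, $S_P^{(2)}=1$ for every $P$.
\end{lemma}

Let $L(V,x)$ be the extension of $\K((1/x))$ defined by $\Phi_V(u)=x$. The following normal form is essentially known; compare \cite{CK}.

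\begin{lemma}\label{weak}
The extensions with $h(L)=0$ are exactly the $L(V,x)$ with $V\ne0$, and $L$ determines $V$. Moreover $L(V,x)=L(\lambda^{1/|V|}V,\lambda x)$ for $\lambda\in\K^*$.
\end{lemma}
\begin{proof}
The cover $\Phi_V(u)=x$ is rational, has group $V$, and ramifies only at $\infty$. Conversely, let $h(L)=0$, and write the cover of $L$ as $\K(u)$, with the pole of $u$ over $\infty$. Its group is a $p$-group fixing that pole, hence a group $V$ of translations. So $x=\alpha\Phi_V(u)+\beta$, and an affine change of $u$, which rescales $V$, gives $x=\Phi_V(u)$.

If also $L=L(V',x)$, uniqueness of the cover gives $x=\Phi_{V'}(u')$ with $u'=cu+c'$. Leading coefficients give $c^{|V|}=1$. Hence $c=1$ and $V'=V$. The last claim follows from $\Phi_{\mu V}(\mu u)=\mu^{|V|}\Phi_V(u)$.
\end{proof}

\section{Proof of Theorems \ref{two} and \ref{main}}\label{class}
We keep the notation of Proposition \ref{general} and put $\chi=(\gg-1)/|S|$.

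\begin{lemma}\label{cases}
If $\gamma>0$ and $|S|\ge\gg$, then after renumbering $h_1=0$ and one of the following holds.
\begin{itemize}
\item[\rm(A)] $\bar\gg=\bar\gamma=1$, $k=1$, and $\chi=1-1/q_1$.
\item[\rm(B)] $\bar\gg=0$, $k=3$, $q_2=q_3=2$, $h_2=h_3=0$, and $\chi=1-1/q_1$.
\item[\rm(C)] $\bar\gg=0$, $k=2$, and $\chi=1-1/q_1+(h_2-1)/q_2$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $0<\chi<1$, so $\bar\gg\le1$ by (\ref{both}). Each term $1+(h_i-1)/q_i$ is at least $1/2$, and is at least $1$ if $h_i>0$.

If $\bar\gg=1$, these terms have sum strictly between $0$ and $1$. So $k=1$ and $h_1=0$, and $\gamma>0$ forces $\bar\gamma=1$.

If $\bar\gg=0$, their sum is less than $2$, and $\gamma>0$ forces $k\ge2$. So either $k=2$ and some $h_i$ vanishes, or $k=3$, all $h_i$ vanish and $\sum1/q_i>1$. The last inequality requires two of the $q_i$ to equal $2$.
\end{proof}

\begin{lemma}\label{shape}
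Under {\rm(H)}, we have $\bar\gg=0$, $k=2$ and $h_1=h_2=0$, and the stabilizers have orders $p$ and $q$ for some $q\ge3$. Furthermore, {\rm(\ref{genus})} holds and $S$ is a Sylow subgroup of $\aut(\cX)$.
\end{lemma}
\begin{proof}
Since $\chi<1-1/p\le1-1/q_1$, only case (C) with $h_2=0$ is possible. Then $1/q_1+1/q_2>1/p\ge2/p^2$, so some $q_i$ equals $p$. This gives (\ref{genus}), and $\chi>0$ gives $q\ge3$.

A $p$-group properly containing $S$ would satisfy (H) with $\chi<(p-1)/p^2$. But (\ref{genus}) gives $\chi\ge1/4$ for $p=2$ and $\chi\ge1/p$ for $p>2$.
\end{proof}

For $|V|=q\ge3$, let $M_V$ be the field $M$ for $F=\K(x)$, with $L(V,x)$ at $\infty$ and $L(\F_p,1/x)$ at $0$. It contains $u$ and $y$ with $\Phi_V(u)=x$ and $y^p-y=1/x$. Put $\hat\Gamma=\gal(M_V|\K(x))$.

Let $T_0$ be the group of maps $x\mapsto\lambda x$ with $\lambda\in\F_p^*$. If $q>p$, put $T=T_0$. If $V=\F_pv$, let $T$ be the dihedral group generated by $T_0$ and $x\mapsto v^p/x$. In both cases $p\nmid|T|$.

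\begin{lemma}\label{sym}
An automorphism of the line carries the local extensions defining $M_V$ to those defining $M_{V'}$ if and only if $V=V'$ and it lies in $T$. The isomorphism in Proposition \ref{free} can be chosen so that $\gal(M_V|\K(x)^T)=\hat\Gamma\rtimes T$, with $T$ acting as $T_V$.
\end{lemma}
\begin{proof}
By Lemma \ref{weak}, the map $x\mapsto\lambda x$ preserves the extension at $0$ exactly when $\lambda\in\F_p^*$, and then it does not change $V$. The two branch points can be interchanged only if $q=p$. In that case $\Phi_V(u)=x$ reads $(u/v)^p-u/v=x/v^p$, so $x\mapsto v^p/x$ interchanges the two local extensions. This proves the first claim, and shows that $M_V|\K(x)^T$ is Galois.

By Schur--Zassenhaus, $T$ lifts to a complement of $\hat\Gamma$. The stabilizer in $\hat\Gamma T_0$ of a place over $\infty$ has order $q(p-1)$, so it contains a complement of $\hat\Gamma$ in $\hat\Gamma T_0$. Complements are conjugate, hence $T_0$ fixes a place over $\infty$. Likewise it fixes a place over $0$. If $q=p$, take the second place to be the image of the first under an element of $T\setminus T_0$.

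Apply Proposition \ref{free} to these two places, identifying their stabilizers with $V$ and $\F_p$ through their action on $u$ and $y$. The lift of $x\mapsto\lambda x$ sends $u$ to $\lambda u$ and $y$ to $\lambda^{-1}y$, up to additive constants. It normalizes both stabilizers, and so acts on them by the scalars $\lambda^{\mp1}$ and $\lambda^{\pm1}$. The elements of $T\setminus T_0$ are involutions interchanging the two places. Thus $T$ acts as $T_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $V$ fix an isomorphism as in Lemma \ref{sym}. Let $\cX_{V,N}$ be the curve whose function field is the subfield of $M_V$ fixed by $N$. Proposition \ref{free}, (\ref{both}) and Lemma \ref{ord} show that it is ordinary and satisfies (i), hence (H).

Conversely, assume (H). By Lemma \ref{shape} there is a coordinate $x$ on $\cX/S$ for which the branch points are $\infty$ and $0$, with stabilizers of orders $q$ and $p$. By Lemma \ref{weak} we may rescale $x$ so that the extension at $0$ is $L(\F_p,1/x)$, and then the one at $\infty$ is $L(V,x)$ for some $V$. Proposition \ref{free} and Lemma \ref{shape} give (ii).

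If $\cX_{V,N}\cong\cX_{V',N'}$, Sylow's theorem provides an isomorphism carrying $\Gamma_V/N$ to $\Gamma_{V'}/N'$. It descends to the line and respects the local extensions. By Lemma \ref{sym}, $V=V'$ and the isomorphism fixes $\K(x)^T$. It therefore extends to an element of $\hat\Gamma\rtimes T$, which conjugates the closure of $N$ to that of $N'$. Since $\hat\Gamma$ normalizes both, $N$ and $N'$ lie in one $T_V$-orbit. Conversely, the elements of $T$ give isomorphisms between the fixed fields of the subgroups in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By (\ref{ds}), hypothesis (II) implies $\gamma>0$. So (I) and (II) hold exactly for the pairs in Theorem \ref{main} with $|S|>q$. Every finite elementary abelian $2$-group embeds in $\K$, and by Lemma \ref{orders} every power of $2$ exceeding $q$ occurs as $|S|$.
\end{proof}

\section{Proof of Theorem \ref{full}}
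Assume (H) and $q>p$. Let $\Omega_1,\Omega_2$ be the short orbits of $S$, of sizes $|S|/q$ and $|S|/p$. The normalizer of $S$ preserves each of them. Choose $P\in\Omega_1$ and $Q\in\Omega_2$ such that $A=S_P$ and $B=S_Q$ generate $S$.

In this section $G$ is any group with $S\le G\le\aut(\cX)$. We put $m=[G:S]$ and let $O$ be the intersection of the Sylow $p$-subgroups of $G$. If $O$ contains $A$ or $B$, then $\cX/O\to\cX/S$ has at most one branch point. So $\cX/O$ has $p$-rank zero, and it is ordinary by Lemma \ref{ord}. Therefore
\begin{equation}\label{rat}
\cX/O\text{ is rational if }A\le O\text{ or }B\le O.
\end{equation}

Call the $G$-orbit of $R$ \emph{wild} if $G_R^{(1)}\ne1$, and \emph{tame} if it is short and not wild. By Sylow's theorem each wild orbit contains a point $R$ with $G_R^{(1)}=S_R$. Hence the wild orbits are $GP$ and $GQ$, and $G_P^{(1)}=A$. If $GP\ne GQ$, then also $G_Q^{(1)}=B$. By Lemma \ref{ord} and Proposition \ref{ram},
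$$|G_P|=qn\quad\text{with}\quad n\mid q-1,$$
and $d_R=|G_R|+|G_R^{(1)}|-2$ at every point $R$. Let $\tau=\sum(1-1/e_j)$, where the $e_j$ are the stabilizer orders of the tame orbits. Dividing (\ref{hur}) by $|S|$ gives
\begin{equation}\label{HG}
2-\frac2q-\frac2p=m(\tau-2)+\sum_R\Big(m+\big(|G_R^{(1)}|-2\big)\frac{|GR|}{|S|}\Big),
\end{equation}
where $R$ runs over representatives of the wild orbits.

\begin{lemma}\label{twoorb}
If $GP\ne GQ$, then {\rm(a)} or {\rm(b)} holds and $\cX/O$ is rational.
\end{lemma}
\begin{proof}
Let $GP$ and $GQ$ contain $r$ and $r'$ long $S$-orbits. Then (\ref{HG}) becomes
$$m\tau+r(q-2)+r'(p-2)=0.$$
So $r=0$, whence $GP=\Omega_1$ and $m=n$. All conjugates of $A$ thus lie in $S$, so $A\le O$ and (\ref{rat}) applies.

If $r'=0$, then likewise $B\le O$. So $S=O$, and $G/S\cong G_Q/B$ is cyclic of order dividing $p-1$.

If $r'>0$, then $p=2$ and $S$ is not normal, so $[S:O]=2$ and $n>1$. The group $G/O\le PGL(2,\K)$ has order $2n$, and the image of $G_P$ is cyclic of index $2$. An involution of $PGL(2,\K)$ has only one fixed point. So an involution of $G/O$ interchanges the two fixed points of this cyclic group, and inverts it. Hence $G/O$ is dihedral.
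\end{proof}

From now on assume $GP=GQ$, and let this orbit contain $r$ long $S$-orbits. Put $t=q/p\ge p$ and $D=t-1+r(q-2)$. Counting the points of $GP$ gives $m=n(1+t+rq)$, and (\ref{HG}) becomes $m(1-\tau)=D$. As $0<D<m$, we have $0<\tau<1$. So there is exactly one tame orbit, with stabilizer order $e$, and
\begin{equation}\label{dio}
m=eD=n\big(D+2(r+1)\big).
\end{equation}
In particular $D$ divides $2n(r+1)$, and hence $2(q-1)(r+1)$.

\begin{lemma}
If $r=0$, then {\rm(c)} holds and $\cX/O$ is rational.
\end{lemma}
\begin{proof}
Here $t-1$ divides $2(pt-1)$, hence $2(p-1)$. So $t=p$, $q=p^2$, and $m=n(p+1)=e(p-1)$.

We claim that $G$ has $p+1$ Sylow $p$-subgroups, that $[S:O]=p$, and that $B\le O$. Let $G_0$ be generated by the Sylow $p$-subgroups. The Frattini argument gives $G=G_0N_G(S)$, so $G_0P=GP$. In proving the claim we may therefore assume $G=G_0$.

Write $\K(\cX)^G=\K(f)$, where $f$ has its pole under $P$ and its zero under the tame orbit. On the line $\cX/S$, the function $f$ has zeros of order $e$ and poles of orders $n$ and $np$. So $f$ is a $\delta$-th power there, with $\delta=\gcd(n,e)$. Thus $G$ has a cyclic quotient of order $\delta$, which is prime to $p$. It follows that $\delta=1$, and so $n\mid p-1$.

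Let $H=N_G(S)$. By Lemma \ref{twoorb} applied to $H$, the index $[H:S]$ divides $p-1$. By Sylow's theorem $[H:S]\equiv m\equiv n\pmod p$. Hence $[H:S]=n$ and $[G:H]=p+1$.

The images of $\Omega_1$ under $G$ thus number at most $p+1$. They cover $GP$, which has $(p+1)|\Omega_1|$ points. So they partition $GP$ into $p+1$ blocks, whose stabilizers are the Sylow normalizers. The kernel of $S$ on the blocks is therefore $O$. As $S$ is transitive on the $p$ blocks in $\Omega_2$, we get $[S:O]=p$. Since $B$ preserves the block containing $Q$, we get $B\le O$. The claim is proved.

Return to the given $G$. By (\ref{rat}), $G/O\le PGL(2,\K)$. Its $p+1$ Sylow subgroups have distinct fixed points, since $p$-subgroups with a common fixed point generate a $p$-group. Choose a coordinate so that $S/O$ consists of the translations by $\F_p$ and $0$ is one of these points. Then the points form the set $\F_p\cup\{\infty\}$, which $G/O$ preserves. So $G/O$ lies in $PGL(2,p)$ and contains all its Sylow $p$-subgroups, hence contains $PSL(2,p)$.
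\end{proof}

\begin{lemma}
If $r\ge1$, then {\rm(d)} holds.
\end{lemma}
\begin{proof}
If $q=4$, then $D=2r+1$ is prime to $2(r+1)$, so $D\mid n\mid3$. Hence $(n,e,m)=(3,7,21)$.

If $q>4$, then $t\ge3$. We have $D<(q-1)(r+1)$ and
$$2D-(q-1)(r+1)=(r-1)(q-3)+2t-4>0.$$
So the integer $2(q-1)(r+1)/D$ equals $3$, that is,
$$(r-2)(q-4)=9-3t.$$
Thus $r\le2$. The value $r=1$ gives $(3-p)t=5$, which is impossible for a power $t$ of $p$. So $r=2$, $t=3$, $q=9$ and $D=16$. By (\ref{dio}), $(n,e,m)=(8,11,176)$.

In both cases $n>1$, so $A$ lies in the commutator subgroup $G'$ by Proposition \ref{ram}. Hence $\cX/G'\to\cX/G$ is a tame Galois cover of the line, unramified outside two points. By (\ref{hur}) it is totally ramified at both, so its degree divides $\gcd(n,e)=1$. Thus $G$ is perfect and has a non-abelian simple quotient.

For $q=9$ the primes dividing $|G|$ are $2,3,11$, contrary to Proposition \ref{simple}. So $q=4$ and $|G|=21|S|$. By the same proposition the simple quotient is $PSL(2,7)$. The kernel is then a $2$-group, and equals $O$.

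Since $G_P$ is transitive on $A\setminus\{1\}$, the group $A\cap O$ is $1$ or $A$. If $A\le O$, then $O$ also contains $B$, which lies in a conjugate of $A$. This would give $O=S$, which is false. So $O$ acts freely, and $\cX/O$ has genus $1+[S:O]/4=3$.

By (\ref{hur}), an element of order $7$ makes $\cX/O$ a cyclic cover of the line with three branch points. The Kummer exponents are equivalent to $(1,1,5)$ or $(1,2,4)$, giving a hyperelliptic curve or the Klein quartic. In the hyperelliptic case $PSL(2,7)$ would embed in $PGL(2,\K)$, which has no element of order $4$.
\end{proof}

This proves Theorem \ref{full} except for its last sentence, which is proved in Section \ref{sharp}.

\section{Proof of Theorems \ref{range} and \ref{spec}}
\begin{proof}[Proof of Theorem \ref{range}]
By Lemma \ref{weak}, $(E,0)$ is a local pair exactly when $E\ne1$ is elementary abelian. Necessity follows from Proposition \ref{general} and Lemma \ref{cases}. For sufficiency, apply Proposition \ref{general} with $\cY$ an ordinary elliptic curve in case (A), and with $\cY$ the line otherwise. In each case (\ref{both}) gives $\gamma\ge1$.

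Now let $\chi=1-1/p$. In cases (A) and (B) this means $|E|=p$. In case (C) with $h=0$ it means $1/|E|+1/|I|=1/p$, that is, $p=2$ and $|E|=|I|=4$. In case (C) with $h>0$ it means $|E|=p$ and $h=1$. Then $I$ fixes a point of a supersingular elliptic curve, so it is cyclic or, for $p=2$, quaternion of order $8$. The cyclic groups are covered by (A), and the quaternion group does act in this way on $y^2+y=x^3$.
\end{proof}

The construction in the next lemma is modelled on the ray class field examples in \cite{MR}.

\begin{lemma}\label{dense}
The numbers $(h-1)/|I|$, for local pairs with $h>0$, are dense in $[0,\infty)$.
\end{lemma}
\begin{proof}
Let $q$ be a power of $p$, and let $m\ge2$ be prime to $p$. Let $W$ be the $\F_q$-span of the monomials $z^i$ with $1\le i\le m$ and $p\nmid i$. Adjoin to $\K(z)$ the roots of $y^p-y=f$ for all $f\in W$. This gives an extension of degree $|W|$ unramified outside $\infty$.

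Every polynomial over $\F_q$ of degree at most $m$ is congruent modulo $\wp\K[z]$ to an element of $W$. So the translations by $\F_q$ lift, and the field is Galois over $\K(z^q-z)$. Its group $I$ has order $q|W|$, and only $\infty$ ramifies. Hence $(I,h)$ is a local pair, where $h$ is the genus.

The conductor-discriminant formula gives $2h=\sum_{0\ne f\in W}(\deg f-1)$. Exactly $(1-1/q)|W|$ elements of $W$ have degree $m$, so
$$\Big(1-\frac1q\Big)\frac{m-1}{2q}\le\frac h{|I|}\le\frac{m-1}{2q}.$$
Now let $q\to\infty$, with $m/2q$ tending to any given positive number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
(i) Theorem \ref{main} gives the ratios above $p/(p-1)$. For a local pair $(I,h)$ with $h>0$, Proposition \ref{general} gives an action of $S=I\times\F_p$ with stabilizers $I$ and $\F_p$ and with $\chi=1-1/p+(h-1)/|I|$. The group fixes no point, and $0<\gamma<\gg$. Apply Lemma \ref{dense}.

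(ii) Let $\sigma$ be the digit sum of $b$. For an action of a group of order $p^s$, formula (\ref{ds}) gives
$$\ell_1+\dots+\ell_k=b+jp^s,\qquad j=\bar\gamma+k-a-1.$$
Here $j\ge0$ because $b<p^s$. The $\ell_i$ are powers of $p$ not exceeding $p^{s-1}$. Repeatedly merging $p$ equal terms smaller than $p^{s-1}$ leaves exactly $\sigma+pj$ terms. Thus $\sigma+pj\le k\le a+1+j$, whence $\sigma\le a+1$.

Conversely, let $\sigma\le a+1$. Write $b$ as a sum of $k=\sigma$ powers $\ell_i$ of $p$. Let $I_i$ be elementary abelian of order $p^s/\ell_i$, put $h_i=0$, and let $\cY$ be an ordinary curve of genus $a+1-k$. The group $\Gamma$ has $a+1\ge2$ free factors. Lemma \ref{orders} and Proposition \ref{general} give a curve with a group of order $p^s$, whose genus and $p$-rank both equal $\gamma$.
\end{proof}

\section{Some explicit examples}
\subsection{Sharpness in Theorem \ref{full}}\label{sharp}
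The largest index $[G:S]$ allowed by Theorem \ref{full} is $21$ if $q=4$. It is $q-1$ if $p=2$ and $q\ge8$, or if $p>2$ and $q=p^2$. Otherwise it is $p-1$. The following curves attain these values.
\begin{itemize}
\item[(a)] The curve $\Phi_V(u)(y^p-y)=1$ is $\cX_{V,N}$ for the kernel $N$ of $\Gamma_V\to V\times\F_p$. The maps $(u,y)\mapsto(\lambda u,\lambda^{-1}y)$ with $\lambda\in\F_p^*$ give index $p-1$.
\item[(b)] For $p=2$, the curve $(u^q+u)(y^q+y)=1$, also used in \cite{GK1}, has genus and $2$-rank $(q-1)^2$. Translations and the exchange of $u$ and $y$ generate a group $S$ of order $2q^2$ satisfying (\ref{genus}). The maps in (a), now with $\lambda\in\F_q^*$, give index $q-1$.
\item[(c)] Adjoin to $\K(z)$ the roots of $y^p-y=z$ and of $y^p-y=1/(z-a)$ for all $a\in\F_p$. By (\ref{both}), the resulting curve is ordinary with $\gg-1=p^{p+2}(1-1/p-1/p^2)$. The right-hand sides span, modulo constants, an $\F_p$-space invariant under $PGL(2,p)$. So this group lifts, giving $|S|=p^{p+2}$, $q=p^2$ and index $p^2-1$.
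\item[(d)] For $p=2$, the Klein quartic has the $GL(3,2)$-invariant model
$$X^4+Y^4+Z^4+X^2Y^2+Y^2Z^2+Z^2X^2+XYZ(X+Y+Z)=0;$$
see \cite{El}. A Sylow $2$-subgroup has order $8$ and fixes a single point of the plane. That point is $\F_2$-rational, and the curve has no such points. So (H) holds with $q=4$ and index $21$.
\end{itemize}
The maximal unramified elementary abelian $p$-cover of an ordinary curve has degree $p^\gg$, and every automorphism lifts to it. Passing to it preserves $\chi$ and the index. Iteration gives infinitely many genera in each case.

\subsection{Dihedral groups}
Let $p=2$, and let $S$ be dihedral of order at least $8$. Examples satisfying (H) are constructed in \cite{GK1}. We can now list all of them.

Necessarily $q=4$. An epimorphism $\Gamma_V\to S$ injective on the factors sends a unique $v\in V$ to the central involution. For $v'\in V\setminus\{0,v\}$, it sends $v'$ and the generator of $\F_2$ to a generating pair of involutions. All such pairs are equivalent under $\aut(S)$, so there is exactly one kernel for each $v\ne0$. By Theorem \ref{main}, the curves correspond bijectively to the pairs $(V,v)$, hence to the points $(v,\,v'^2+vv')$ of $(\K^*)^2$. This is the analogue of the parametrization of case (ib) in \cite{Ta}.

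If $|S|\ge16$, then $\aut(\cX)=S$. Indeed, $[S:O]\le8$ by Theorem \ref{full}, so $O$ contains the central involution $v$. As $v$ has fixed points, case (d) is excluded and $[S:O]\le2$. Then $v$ is the only central involution of $O$, so it is central in $G$. Its fixed point set is $\Omega_1$, whence $G=SG_P$. Finally $G_P=A$ by Proposition \ref{ram}, since $G_P$ centralizes $v$.

\subsection{Semidihedral groups}
Let $p=2$. A semidihedral group $S$ is generated by an involution and a cyclic subgroup $I$ of order $4$, and $(I,1)$ is a local pair. By Proposition \ref{general}, $S$ acts on a curve of genus $\frac12|S|+1$ and $2$-rank $\frac14|S|+1$. For $|S|=32$ these are the invariants of the example found by computer in \cite{GK1}.

\end{document}
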